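# Geodesic connectedness and Morse inequalities in spacetimes without horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a geodesically complete, globally hyperbolic spacetime without horizons, each point is joined to almost every other point by a geodesic, and the connecting geodesics satisfy the Morse inequalities. No symmetry, curvature bound or growth condition is assumed, and the absence of horizons is a condition on the light cones alone. When horizons are present, existence still holds in a conformally invariant region, which is optimal in de Sitter spacetime. An explicit example shows that "almost every" cannot be replaced by "every". Complete globally hyperbolic spacetimes which are pseudoconvex are shown to be geodesically connected, with no assumption on conjugate points.

## 1. Introduction

In a complete Riemannian manifold any two points are joined by a geodesic. For almost every pair, the number of such geodesics is bounded below by the homology of the loop space. For causal geodesics of a spacetime the corresponding theory is classical: global hyperbolicity yields both existence [Av], [Se] and Morse relations [Uh]. Spacelike geodesics are harder, because they have no extremizing property and their action is strongly indefinite. De Sitter spacetime is complete and globally hyperbolic, but the geodesics from a point miss an open set [CM]. Our purpose is to show that, in complete globally hyperbolic spacetimes and up to a null set of endpoints, horizons are the only obstruction.

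The earlier results are mainly of three types (see the survey [CS]).

- *Spacetimes with a symmetry.* Flores and Sánchez [FS] gave necessary and sufficient conditions for the geodesic connectedness of Generalized Robertson-Walker (GRW) metrics $-dt^2+f(t)^2h$ with strongly convex fiber. The divergence of $\int dt/f$ plays a central role there. Globally hyperbolic spacetimes with a complete Cauchy hypersurface and a complete Killing field were treated in [CFS], [BCF] and [BC], for timelike, lightlike and causal fields respectively.
- *Orthogonal splittings.* Existence [BFM] and Morse relations [AM] are known under global bounds and asymptotic conditions on the coefficients of a chosen splitting.
- *Convexity assumptions.* Beem and Parker [BP] proved connectedness under pseudoconvexity, disprisonment of all geodesics and absence of conjugate points. See [AK] and [CF] for developments which allow some conjugate points.

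For surfaces there is also a conformally invariant criterion, due to Smith [Sm1].

We take the following point of view. Draw a timelike curve through $p$, and deform it through timelike curves with fixed endpoints. Let $D(p)$ be the set of points reached by such deformations. It depends only on the light cones, and it is the whole manifold when there are no horizons. For a complete globally hyperbolic spacetime we prove:

1. Almost every point of $D(p)$ is joined to $p$ by a geodesic (Theorem 1).
2. If there are no horizons, then for almost every $q$ the number of geodesics from $p$ to $q$ with Maslov index $j$ is at least the $j$-th Betti number of the loop space. In particular, there are infinitely many of them if the manifold is not contractible (Theorem 2).
3. If the spacetime is pseudoconvex, with or without horizons, then every two points are joined by a geodesic (Theorem 3).

After some preliminaries in Section 2, these results are stated in Section 3. Their proofs, in Sections 4 and 5, do not use the Palais–Smale condition. We approximate the fiber $T_p^*M$ by the differential of a function which is spacelike only near $p$, and we let the geodesic flow act only on spacelike covectors. Then only a compact set moves, so a finite-dimensional generating function is available. Its minimax values remain bounded during a timelike deformation, because a covector orthogonal to a timelike vector is controlled by its energy. Finally, these values have bounded variation along timelike lines, and this provides compactness at almost every endpoint.

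Several tools come from elsewhere. The generating functions are those of Laudenbach–Sikorav [LS] and Chekanov [Ch], and their use for Hamilton–Jacobi equations goes back to Chaperon [Cha] and Sikorav. Chernov and Nemirovski [CN] applied them to light rays. Lemma 5 is a version of the non-characteristic deformation lemma of [KS]. Obtaining compactness from differentiability almost everywhere is in the spirit of Struwe's monotonicity trick [St].

In Section 6 we show that none of the three main hypotheses can be dropped, and that the exceptional set may be non-empty. We also give applications, one of them to inhomogeneous universes with a big bang.

## 2. Preliminaries

A spacetime $(M,g)$ is a smooth, connected, time-oriented Lorentzian manifold of signature $(-,+,\dots,+)$. A vector or covector is *spacelike* if its square is strictly positive. Norms $|\cdot|$ refer to an auxiliary Riemannian metric, and $\pi:T^*M\to M$ is the projection. We put $J(K)=J^+(K)\cup J^-(K)$. The set of points joined to $p$ by a geodesic is $\mathrm{Con}(p)$, and the space of continuous paths from $p$ to $q$ is $\Omega_{p,q}$.

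Assume that $M$ is globally hyperbolic. Then $J(K)$ is closed for compact $K$, inextendible causal curves leave every compact set in both directions, and $J(p)\subset\mathrm{Con}(p)$ [BEE]. Moreover, if $q\notin J(p)$, there is an orthogonal splitting
$$M=\mathbb R\times S,\qquad p,q\in S\equiv\{t=0\},\tag{1}$$
whose slices are spacelike Cauchy hypersurfaces. This follows from [BS, Theorems 1.1 and 1.2], applied to the union of two small spacelike discs.

**The Maslov index.** A geodesic $\gamma:[0,1]\to M$ is *nondegenerate* if its endpoints are not conjugate along it. Transport the vertical subspace along $\gamma$ by the linearized geodesic flow. The *Maslov index* of $\gamma$ is that of the resulting path of Lagrangian subspaces, relative to the vertical, on $[s_0,1]$ for small $s_0>0$ [He]. It is an algebraic count of conjugate points, with the sign chosen to give the Morse index in the Riemannian case.

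Let $n_j(p,q)$ be the number, possibly infinite, of nondegenerate geodesics from $p$ to $q$ with index $j$. The sets $\{q:n_j(p,q)\ge m\}$ are open.

**Generating functions.** A function $\Phi(y,e)$ on $N\times\mathbb R^k$ *generates* a Legendrian submanifold $\mathcal L\subset T^*N\times\mathbb R$ if $0$ is a regular value of $\partial_e\Phi$ and $(y,e)\mapsto(\partial_y\Phi,\Phi)$ maps $\{\partial_e\Phi=0\}$ diffeomorphically onto $\mathcal L$. The points where $\partial_e\Phi=0$ are called *fiber-critical*. We need two known facts.

**(F1)** ([Ch]; see also [EG].) Let $N$ be closed, and let $\mathcal L_s$, $s\in[0,1]$, be a Legendrian isotopy starting at the zero section. Then $\mathcal L_s$ is generated by a smooth family $\Phi_s$ such that $\Phi_0=Q$, and $\Phi_s=Q$ outside a compact set. Here $Q(e)=|e_+|^2-|e_-|^2$ is a nondegenerate quadratic form, whose index we denote by $d$.

**(F2)** ([Vi], [Th].) Consider a path of fiber-critical points of such a family, nondegenerate at both ends. The change in the index of $\partial_e^2\Phi$ is the Maslov index, relative to the vertical, of the corresponding tangent spaces to the Lagrangian projections of $\mathcal L_s$.

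**Duality.** Coefficients are taken in a field $\mathbb K$, and $H_c^*$ denotes Čech cohomology with compact supports. Let $Y\subset X$ be open subsets of an oriented $m$-manifold. If there is no boundary, Poincaré duality gives $H_c^i(X\setminus Y)\cong H_{m-i}(X,Y)$. If there is a boundary, Poincaré–Lefschetz duality gives:

**(F3)** Restrict a class in $H_c^*(X\setminus Y)$ to the boundary, and take its dual in $H_*(\partial X,\partial Y)$. This dual vanishes in $H_*(X,Y)$.

## 3. Conditions for geodesic connectedness

The following notion is based on timelike homotopies, introduced in [Sm2].

**Definition 1.** A *sweep* is a smooth map $\sigma:[0,1]\times[-1,1]\to M$ such that each curve $r\mapsto\sigma(\lambda,r)$ is future-directed timelike and the endpoints $\sigma(\lambda,\pm1)$ are independent of $\lambda$. Its *core* is the path $\lambda\mapsto\sigma(\lambda,0)$. We denote by $D(p)$ the set of final points of the cores which start at $p$.

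Being timelike is an open condition, so $D(p)$ is an open neighborhood of $p$. When constructing sweeps we may allow corners away from $r=0$, since they can be rounded off.

**Condition (N)** (*no horizons*). For every closed manifold $P$, every smooth family of paths $P\times[0,1]\to M$ is the family of cores of a smooth family of sweeps.

This condition is conformally invariant, and it implies $D(p)=M$ for all $p$. It is usually easy to check.

**Lemma 1.** *Let $M=I\times S$, where $I$ is an open interval. Suppose that for each compact $K\subset S$ there is a continuous $f>0$ on $I$ such that $\int dt/f$ diverges at both ends, and $\partial_t+v$ is future-directed timelike whenever $v\in TS|_K$ and $f(t)|v|\le1$. Then Condition (N) holds.*

*Proof.* Let $(t(z,\lambda),x(z,\lambda))$ be the family of paths. Follow $\partial_t$ up to a common level $T$. Continue along $t\mapsto(t,x(z,(1-\rho(t))\lambda))$, where $\rho$ increases from $0$ to $1$ on some interval $[T,T']$. The divergence of the integral allows us to choose $\rho$ with $f\rho'\max|\partial_\lambda x|\le1$. These curves are timelike, and they end at $(T',x(z,0))$ for all $\lambda$. Proceed in the same way towards the past. $\square$

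In a GRW spacetime where $\int dt/f$ converges at one end, some pairs of points have no common future, or no common past. So, for GRW spacetimes, Condition (N) is exactly the divergence of $\int dt/f$ at both ends. This explains its name.

The second condition is the pseudoconvexity of [BP], required only for spacelike geodesics.

**Condition (P).** For each compact $K\subset M$ there is a compact $K^*$ which contains every spacelike geodesic segment with endpoints in $K$.

**Theorem 1.** *Let $(M,g)$ be globally hyperbolic and spacelike geodesically complete. For every $p\in M$, the interior of $\mathrm{Con}(p)$ contains almost every point of $D(p)$.*

*In particular, under Condition (N), the image of each $\exp_p$ contains an open dense set of full measure.*

**Theorem 2.** *Let $(M,g)$ be globally hyperbolic and geodesically complete, and assume Condition (N). For every $p\in M$ and almost every $q\in M$,*
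$$n_j(p,q)\ \ge\ \dim H_j(\Omega_{p,q};\mathbb K)\qquad\text{for all } j\ge0 \text{ and all fields }\mathbb K.\tag{2}$$
*If $M$ is not contractible, then $p$ is joined to almost every point by infinitely many geodesics.*

**Theorem 3.** *A globally hyperbolic, spacelike geodesically complete spacetime which satisfies Condition (P) is geodesically connected.*

## 4. A generating function for spacelike geodesics

Throughout this section $M$ is globally hyperbolic and spacelike complete. We fix a splitting (1) with $p\in S$.

### 4.1 The flow

Put $H(\xi)=\frac12g^{-1}(\xi,\xi)$. Choose a smooth convex function $\theta$ which vanishes on $(-\infty,0]$, is positive on $(0,\infty)$, and satisfies $\theta(h)=h-1$ for $h\ge2$. Let $\phi_s$ be the Hamiltonian flow of $G=\theta\circ H$.

This flow fixes the non-spacelike covectors. It moves a spacelike covector $\xi$ by the geodesic flow for a time $s\theta'(H(\xi))$. Hence $\phi_s$ is complete. The action of an orbit per unit time is the conserved quantity
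$$a=2H\theta'(H)-\theta(H).$$
By convexity, $a\ge\theta(H)\ge\max(0,H-1)$.

The map $\xi\mapsto\theta'(H(\xi))\,\xi^\sharp$ is a diffeomorphism from the spacelike covectors at $p$ onto the spacelike vectors at $p$. Therefore the points of the closed Lagrangian submanifold
$$L=\phi_1(T_p^*M)$$
over $q\ne p$ correspond bijectively to the spacelike geodesics from $p$ to $q$. Nondegenerate geodesics correspond to regular points of $\pi|_L$.

**Lemma 2.** *For each compact set $\mathcal T$ of timelike vectors there is a constant $C$ such that*
$$|\xi|\le C\,(1+a(\xi)+|\xi(v)|)$$
*whenever $v\in\mathcal T$ and $\xi$ is a covector at the same point.*

*Proof.* The quadratic form $\xi\mapsto H(\xi)+\xi(v)^2/|g(v,v)|$ is positive definite, and $H\le a+1$. $\square$

### 4.2 The initial function

**Lemma 3.** *There is a smooth $w\ge0$ on $S$ which is constant outside a compact set and vanishes only at $p$, where it has a nondegenerate minimum, such that $\psi_0(t,x)=w(x)-t^2$ satisfies:*

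*(i) $\psi_0\le0$ on $J(p)$.*

*(ii) For each neighborhood $U$ of $p$ there is $\eta>0$ such that, within $\{|\psi_0|\le\eta\}$, the covector $d\psi_0$ is spacelike only at points of $U\cap\{\psi_0>0\}$.*

*Proof.* Take $w_0:S\to[0,1]$ which equals $1$ outside a compact set $K$ and whose only zero is a nondegenerate minimum at $p$. Then $|dw_0|\le C\sqrt{w_0}$. Put $w=\varepsilon w_0$, with $\varepsilon\le1/2$ small.

The function $\sqrt w$ has Lipschitz constant $O(\sqrt\varepsilon)$ and is constant outside $K$. Causal curves have bounded speed $|dx/dt|$ in $[-1,1]\times K$. So, for small $\varepsilon$, we have $\sqrt w\le|t|$ along causal curves from $p$ while $|t|\le1$. For $|t|\ge1$ the inequality is trivial. This proves (i).

For (ii), take $\eta\le1/2$, so that $|t|\le1$. Outside $\mathbb R\times K$, the covector $d\psi_0=-2t\,dt$ is not spacelike. At the points of $[-1,1]\times K$ where $\psi_0\le0$ we have $|dw|\le C\sqrt\varepsilon\,|t|$. Thus $d\psi_0$ is timelike at all of them except $p$, if $\varepsilon$ is small. Now (ii) follows by compactness. $\square$

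Fix $A>1$. Choose a smooth nondecreasing function $\beta$ which equals $-1$ on $(-\infty,-1]$, the identity on $[0,A]$, and $A+1$ on $[A+1,\infty)$. For a large integer $\nu$, put
$$\psi=\beta(\nu\psi_0),\qquad \mathcal L_s=\big\{\big(\phi_s(d\psi_x),\ \psi(x)+s\,a(d\psi_x)\big):x\in M\big\},\quad s\in[0,1].$$
This is a Legendrian isotopy in $T^*M\times\mathbb R$. By Lemma 3, the set where $d\psi$ is spacelike is contained in $\{\psi>0\}$, and it shrinks to $p$ as $\nu\to\infty$. All other points of $\mathcal L_0$ stay fixed. Since $\phi_s$ is complete, the isotopy has compact support.

Choose a compact smooth domain $M_0$ whose interior contains the projection of this support and all the compact sets used below. It may depend on $\nu$. Subtract the $1$-jet of $\psi$, extend by the zero section to the double of $M_0$, apply (F1), and add $\psi$ again. We obtain functions $\Phi_s$ on $M_0\times\mathbb R^k$ which generate $\mathcal L_s$ over $M_0$ and satisfy
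$$\Phi_0=\psi+Q,\qquad \Phi_s=\psi+Q\ \text{ for large }|e|.$$

At a fiber-critical point with covector $\xi=\partial_y\Phi_s$ we have
$$\Phi_s\ge-1+s\,a(\xi)\ge-1,\qquad \partial_s\Phi_s=-G(\xi)\le0.\tag{3}$$
For the second formula, differentiate $\Phi_s(y_s,e_s)=\psi(x)+sa$ along an orbit and use $a=\xi(\dot y)-G$.

Fix a small coordinate neighborhood $U_0$ of $p$, and let $L^\nu$ be the image under $\phi_1$ of the graph of $\nu\,d\psi_0$ over $U_0$. In coordinates this graph is $\{((d\psi_0)^{-1}(\eta/\nu),\eta)\}$. Hence $L^\nu\to L$ smoothly on compact subsets of $T^*M$.

**Lemma 4.** *Let $V\subset\{\psi_0>0\}$ be compact. Consider points $(\xi,u)\in\mathcal L_1$ over $V$ with $u\le A$.*

*(i) For large $\nu$, the covector $\xi$ is spacelike, $a(\xi)\le u$, and a neighborhood of $(\xi,u)$ in $\mathcal L_1$ projects into $L^\nu$. The initial points $\pi\phi_{-1}(\xi)$ tend uniformly to $p$.*

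*(ii) Suppose that such covectors $\xi_\nu$ converge as $\nu\to\infty$ along a subsequence. Then the limit lies in $L$. If it corresponds to a nondegenerate geodesic of Maslov index $j$, the associated critical points of $\Phi_1(\pi\xi_\nu,\cdot)$ eventually have Morse index $d+j$.*

*Proof.* (i) For large $\nu$ we have $\psi=A+1$ on $V$. So $\xi$ is not one of the fixed covectors, and $\xi=\phi_1(d\psi_x)$ with $d\psi_x$ spacelike. Then $x$ is close to $p$, and $0<\psi(x)=u-a(\xi)<A$. In particular, $\psi=\nu\psi_0$ near $x$.

(ii) By (i), the limit is $\phi_1(\eta)$ with $\eta\in T_p^*M$. The covector $\eta$ is spacelike because $p\notin V$. By (F2), we must compute the Maslov index of the tangent spaces to $\phi_s(\operatorname{graph}\nu\,d\psi_0)$ along the orbit ending at $\xi_\nu$.

On a short fixed interval $[0,s_0]$, these spaces are graphs $\delta y=E_\nu(s)\,\delta\xi$ of symmetric matrices, where
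$$E_\nu(0)=(\nu\operatorname{Hess}\psi_0)^{-1},\qquad \lim_\nu E_\nu(s_0)=s_0\big(\theta'g^{-1}+\theta''\,\eta^\sharp\otimes\eta^\sharp\big)+O(s_0^2).$$
Both matrices are nondegenerate of index one. So this interval contributes zero.

On $[s_0,1]$ the spaces converge to the images of the vertical under $d\phi_s$. Split these into the directions normal and tangent to the spacelike geodesic. In the normal directions, $d\phi_s$ is the linearized geodesic flow at time $s\theta'$. In the tangent direction, the projection to $TM$ carries the factor $s(\theta'+2H\theta'')>0$, so this direction never becomes vertical. Thus the second interval contributes $j$. $\square$

### 4.3 Cohomology classes over families of points

Let $N$ be a compact space with a continuous map $(s,y):N\to[0,1]\times M_0$, and put $F(n,e)=\Phi_{s(n)}(y(n),e)$. For points or curves in $M$ we understand $s=1$. Given a continuous function $b$ on $N$, define
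$$\mathcal H^i(N,b)=H_c^{\,k-d+i}\big(\{b_-\le F<b\}\big),$$
where $b_-\le\min(b,-2)$ is continuous. By (3), there are no fiber-critical values below $-1$. Hence different choices of $b_-$ give canonically isomorphic groups.

These groups have restriction maps in $N$, Mayer–Vietoris sequences for closed covers, and maps $\mathcal H^i(N,b)\to\mathcal H^i(N,b')$ for $b\le b'$. For a single point, duality gives
$$\mathcal H^{-j}(y,b)\cong H_{d+j}\big(\{F<b\},\{F<b_-\}\big).\tag{4}$$
This group vanishes if $F$ has no critical value below $b$.

If $s\equiv0$ and $\psi<b$ on $N$, then $\{-2\le F<b\}$ is a trivial bundle with fiber $\{-1\le Q<1\}$. The group $H_c^*$ of this fiber is $\mathbb K$, in degree $k-d$. Its generator defines the *Thom class* in $\mathcal H^0(N,b)$.

**Lemma 5.** *Let $N$ be a compact manifold, possibly with boundary. Consider a smooth map $[0,1]\times N\to[0,1]\times M_0$, with associated functions $F_\mu$, $\mu\in[0,1]$, and a smooth $b:[0,1]\to(0,\infty)$. Suppose that*
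$$\partial_\mu F_\mu<b'(\mu)$$
*at all critical points with value $b(\mu)$ of $F_\mu$ and of its restriction to $\partial N\times\mathbb R^k$. Then the restriction $\mathcal H^*([0,1]\times N,b)\to\mathcal H^*(\{0\}\times N,b(0))$ is an isomorphism.*

*Proof.* We construct a vector field $Z=\partial_\mu+W$ such that $ZF=0$ on $\{F=-2\}$ and $Z(F-b)<0$ on $\{F=b\}$. Here $W$ is tangent to $N\times\mathbb R^k$ and to its boundary.

Near the critical points in the statement, take $W=0$. Near any other point of the two levels, $F_\mu$ has a nonzero derivative in an admissible direction, so a suitable $W$ exists. For large $|e|$, use a bounded multiple of $\nabla Q/|\nabla Q|^2$. A partition of unity gives a bounded field $Z$ with the required properties.

The flow of $Z$ identifies $\{F\ge-2\}$ with $[0,1]\times\{F_0\ge-2\}$. The set $\{-2\le F<b,\ \mu>0\}$ meets each flow line in the empty set or in an interval $(\mu_0,1]$. Half-open intervals have zero cohomology with compact supports. By the Leray spectral sequence, so does this set. The exact sequence of the closed subset $\{\mu=0\}$ gives the result. $\square$

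The next lemma is where the light cones are used. Choose smooth nondecreasing functions $s(\mu)$ and $\lambda(\mu)$ from $[0,1]$ onto itself, with $s=1$ on $[1/2,1]$ and $\lambda=0$ on $[0,1/2]$.

**Lemma 6.** *Let $\sigma_z$, $z\in P$, be a smooth family of sweeps whose cores start at $p$, where $P$ is a closed manifold. Consider the map*
$$(z,\mu,r)\longmapsto\big(s(\mu),\ \sigma_z(\lambda(\mu),r)\big).$$
*There is a constant $B\ge1$, independent of $A$ and $\nu$, such that the Thom class over $\{\mu=0\}$ extends to a class*
$$\kappa\in\mathcal H^0(P\times[0,1]\times[-1,1],B).$$
*The same $B$ works for all families $C^1$-close to $\sigma$.*

*Proof.* The curves $\sigma_z(0,\cdot)$ lie in $J(p)$, where $\psi\le0$. So the Thom class over $\{\mu=0\}$ is defined at level $1$. We apply Lemma 5 with $N=P\times[-1,1]$.

For $\mu\le1/2$, formula (3) gives $\partial_\mu F\le0$ at all fiber-critical points. For $\mu\ge1/2$ we have $\partial_\mu F=\lambda'\,\xi(\partial_\lambda\sigma)$, which vanishes at $r=\pm1$. At an interior critical point, $\xi(\partial_r\sigma)=0$. Since $\partial_r\sigma$ is timelike, Lemma 2 and (3) give
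$$\partial_\mu F\le C(1+a(\xi))\le C(2+F),$$
where $C>0$ depends only on $\sigma$ and is locally uniform in the $C^1$ topology. Hence $b(\mu)=e^{4C\mu}$ satisfies the hypothesis of Lemma 5. Extend the Thom class, and then raise the level to $B=e^{4C}$. $\square$

Each curve $\sigma_z(\lambda,\cdot)$ runs from $I^-(p)$ to $I^+(p)$. Therefore it crosses $S$ exactly once, and transversally, at a point $c_z(\lambda)$. We call the paths $c_z$ the *traces* of the sweeps. They start at $p$, and $\kappa$ can be restricted to them.

### 4.4 Comparison with the path space

Let $q=(0,x_q)\ne p$. Choose a compactly supported $\zeta:S\to[0,1]$ which vanishes near $p$ and equals $1$ near $x_q$. Take $\delta>0$ so small that, for $r\in\Delta=[-\delta,\delta]$, the graph $S_r=\{t=r\zeta(x)\}$ is spacelike and its part over $\operatorname{supp}\zeta$ lies in $\{\psi_0>0\}$. Put $\alpha(r)=(r,x_q)\in S_r$. The same $\zeta$ and $\delta$ serve for all nearby points $x_q$.

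**Lemma 7.** *Let $0<b<A$ be a constant. For large $\nu$ there are linear maps*
$$\omega_r:\mathcal H^{-j}(\alpha(r),b)\to H_j(\Omega_{p,q}),\qquad r\in\Delta,$$
*with the following properties.*

*(i) The restrictions of a class in $\mathcal H^{-j}(\alpha[r_1,r_2],b)$ to the two endpoints have the same image.*

*(ii) Let $P$ be a closed oriented manifold, and let $(s,c):P\times[0,1]\to[0,1]\times S$ be a given continuous map, equal to $(0,p)$ on $P\times\{0\}$ and to $(1,q)$ on $P\times\{1\}$. Suppose that $\kappa\in\mathcal H^0(P\times[0,1],b)$ restricts to the Thom class on $P\times\{0\}$. Let $\kappa_1\in H^*(P)\otimes\mathcal H^*(q,b)$ be its restriction to $P\times\{1\}$. Then*
$$\omega_0(\kappa_1/h)=\pm\,c_*h\qquad\text{for all }h\in H_j(P).$$
*Here $/$ is the slant product, and $c$ is regarded as a map $P\to\Omega_{p,q}$.*

*Proof.* Choose a compact smooth domain $S'\subset S$ whose interior contains $\operatorname{supp}\zeta$ and the image of $c$. Take it so large that $\psi=A+1$ on $\partial S'$ and the isotopy is constant over $\partial S'$. If $S$ is compact, put $S'=S$. Consider
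$$\mathcal B=[0,1]\times\Delta\times S'\to[0,1]\times M_0,\qquad(s,r,x)\mapsto\big(s,(r\zeta(x),x)\big),$$
and the sets $X=\{F<b\}$, $Y=\{F<-2\}$ over $\mathcal B$.

Fix $(s,r)$. At a critical point of $F$ on $S'\times\mathbb R^k$, the covector $\xi$ annihilates $TS_r$. So it is not spacelike, and it is fixed by the flow. Its base point is then a critical point of $\psi|_{S_r}$, with the same critical value. For large $\nu$, the function $\psi|_{S_r}$ has no critical value in $(0,A)$. Over $\partial S'$ the only fiber-critical value is $A+1$. Thus $b$ and $-2$ are regular values for all $(s,r)$, also on the boundary. By the isotopy lemma, with vector fields chosen for large $|e|$ as in Lemma 5, the pair $(X,Y)$ is a trivial bundle over $[0,1]\times\Delta$.

Let $(\hat X,\hat Y)$ consist of the points of $(X,Y)$ together with a path in $M$ from their base point to $q$. This is the pull-back of a fibration, so its homology can be computed on the slice $s=0$, $r=0$. There $F=\psi+Q$, and $O=S'\cap\{\psi<b\}$ is an open ball around $p$. Contract the variable $e_+$ to zero. Then $Y$ becomes fiberwise homotopy equivalent to $X\setminus\{e_-=0\}$, while $X\cap\{e_-=0\}=O$. By excision,
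$$H_{d+j}(\hat X,\hat Y)\cong H_{d+j}\big(\Omega_{p,q}\times(\mathbb R^d,\mathbb R^d\setminus0)\big)\cong H_j(\Omega_{p,q}).\tag{5}$$

Lift the fibers over $(1,r,x_q)$ to $(\hat X,\hat Y)$ by attaching the segment of $\alpha$ from $\alpha(r)$ to $q$. Together with (4) and (5), this defines $\omega_r$. The lift is continuous in $r$, so (i) follows from (F3).

For (ii), apply (F3) to the cup product of $\kappa$ with the Poincaré dual of $h$. We obtain two homology classes, over $P\times\{0\}$ and $P\times\{1\}$, which agree up to sign in the sublevel pair over $P\times[0,1]$. The first is $\pm h\times[\mathbb R^d]$. The second, after projecting away $P$, is the dual of $\pm\kappa_1/h$.

Map this sublevel pair to $(\hat X,\hat Y)$ by attaching, at $(z,\mu)$, the path $c(z,\cdot)|_{[\mu,1]}$. Under (5), the first class goes to $\pm c_*h$. At $\mu=1$ the attached path is constant, so the second goes to $\pm\omega_0(\kappa_1/h)$. $\square$

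## 5. Proof of the theorems

Theorems 1 and 2 will follow from a local statement.

**Proposition 1.** *Let $M$ be globally hyperbolic and spacelike complete, and let $q_0\notin J(p)$. Consider a smooth family of sweeps, parametrized by a closed oriented manifold $P$, whose cores join $p$ to $q_0$. Let $\rho$ be the rank of the map $H_j(P)\to H_j(\Omega_{p,q_0})$ induced by the cores. Then $n_j(p,q)\ge\rho$ for almost every $q$ in a neighborhood of $q_0$.*

*Proof.* **Step 1. Choice of a timelike segment.** Take a splitting (1) with $p,q_0\in S$, and write $q_0=(0,x_0)$.

We may assume that $\sigma_z(1,r)=(r,x_0)$ for small $|r|$. To arrange this, add to $\sigma_z(\lambda,r)$, in a chart around $q_0$, the term
$$\zeta_1(\lambda)\,\zeta_2(r)\,\big[(r,x_0)-\sigma_z(1,r)\big].$$
Here $\zeta_1,\zeta_2$ are cutoff functions with small supports around $\lambda=1$ and $r=0$, and $|r\zeta_2'|$ is uniformly small. The cores do not change. The new velocities are close to convex combinations of $\partial_t$ and $\partial_r\sigma_z(1,0)$, so they are timelike.

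Fix a small $\delta$ as in Section 4.4. For each $x$ near $x_0$, a $C^1$-small perturbation gives a family of sweeps with
$$\sigma_z(1,r)=\alpha(r)=(r,x),\qquad r\in\Delta.$$
Their traces are homotopic to their cores, as families of paths with fixed endpoints. So the traces induce a map $c_*$ of rank $\rho$ on $H_j(P)$. Lemma 6 provides one constant $B$ for all these families. We fix $A=B+2$.

By the theorems of Sard and Fubini, almost every $x$ near $x_0$ has two properties:

- it is a regular value of the projection $L\to M\to S$;
- for almost every $r$, the point $\alpha(r)$ is a regular value of the projections to $M$ of $L$ and of $\mathcal L_1$, for all large integers $\nu$.

Fix such an $x$. Since $\{q:n_j(p,q)\ge\rho\}$ is open, it suffices by Fubini's theorem to prove that $n_j(p,\alpha(r))\ge\rho$ for almost every $r\in\Delta'=[-\delta/2,\delta/2]$.

Apply Lemma 7 with $b=B+1$. Compose the maps $\omega_r$ with a linear map onto $E=\mathbb K^\rho$ which is an isomorphism on $c_*H_j(P)$, and keep the notation $\omega_r$. Restrict the class $\kappa$ of Lemma 6 to $P\times\{1\}\times\Delta$. Its slant products with classes $h\in H_j(P)$ belong to $\mathcal H^{-j}(\alpha(\Delta),B)$. By both parts of Lemma 7,
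$$\mathcal H^{-j}(\alpha(r),B)\to E\ \text{ is onto for every } r\in\Delta.\tag{6}$$

**Step 2. A bound independent of $\nu$.** Choose a smooth $\chi>0$ on a neighborhood of $\Delta$, with $\chi<1$ on $\Delta'$ and $\chi(\pm\delta)>B+2$. The part of $L$ over $\mathbb R\times\{x\}$ is a smooth curve. After adding a small linear function to $\chi$, Sard's theorem lets us assume that $L$ is transverse to
$$\mathcal C=\{\xi\in T^*_{\alpha(r)}M:\ r\in\Delta,\ \xi(\partial_t)+\chi'(r)=0\}.$$
By Lemma 2, the set $\mathcal C\cap\{a\le A\}$ is compact. So it contains a finite number $R$ of points of $L$.

Put $\tilde F(r,e)=\Phi_1(\alpha(r),e)+\chi(r)$. Its critical points correspond to the points of $\mathcal L_1$ with covector in $\mathcal C$. Such a critical point is nondegenerate when the Lagrangian projection of $\mathcal L_1$ is transverse to $\mathcal C$ there. Now use Lemma 4(i) and the convergence $L^\nu\to L$. For large $\nu$, the function $\tilde F$ has at most $R$ critical points with value $\le B+1$, and all of them are nondegenerate. Over $r=\pm\delta$ it has no fiber-critical value $\le B+1$. Morse theory therefore gives
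$$\dim\mathcal H^*(\alpha(\Delta),\tau-\chi)\le R\qquad\text{for all }\tau\in[-1,B+1].\tag{7}$$

**Step 3. The minimax values have bounded variation.** Let $E_\tau(r)\subset E$ be the image of $\mathcal H^{-j}(\alpha(r),\tau-\chi(r))$, and let $m_\tau(r)$ be its dimension. It is nondecreasing in $\tau$. It vanishes for $\tau=-1$ and for $r=\pm\delta$.

Take a partition $-\delta=r_0<\dots<r_n=\delta$. At level $\tau-\chi$ we have the Mayer–Vietoris sequence
$$\bigoplus_{l=1}^{n}\mathcal H^{-j}(\alpha[r_{l-1},r_l])\longrightarrow\bigoplus_{l=1}^{n-1}\mathcal H^{-j}(\alpha(r_l))\longrightarrow\mathcal H^{1-j}(\alpha(\Delta)).$$
By (7), the cokernel of the first arrow has dimension at most $R$. The middle term maps onto $\bigoplus_l E_\tau(r_l)$. By Lemma 7(i), the image there of a class over $[r_{l-1},r_l]$ is determined by a single element of $E_\tau(r_{l-1})\cap E_\tau(r_l)$. Hence
$$R\ \ge\ \sum_{l=1}^{n-1}m_\tau(r_l)-\sum_{l=1}^{n}\min\{m_\tau(r_{l-1}),m_\tau(r_l)\}\ =\ \frac12\sum_{l=1}^n|m_\tau(r_l)-m_\tau(r_{l-1})|.\tag{8}$$

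For $r\in\Delta'$ and $1\le i\le\rho$, define
$$u_i(r)=\inf\{\tau:m_\tau(r)\ge i\}.$$
By (6), we have $u_i(r)\le B+\chi(r)<B+1$. Moreover,
$$\sum_i|u_i(r)-u_i(r')|=\int_{-1}^{B+1}|m_\tau(r)-m_\tau(r')|\,d\tau.$$
Integrating (8) in $\tau$, we find that the total variations of the $u_i$ add up to at most $2R(B+2)$. So these functions are differentiable almost everywhere, and
$$\int_{\Delta'}\sum_i|u_i'|\,dr\le2R(B+2)\qquad\text{for all large }\nu.\tag{9}$$

**Step 4. Passage to the limit.** Fix $\nu$, and let $\alpha(r)$ be a regular value of the proper projection $\mathcal L_1\to M$. Near $r$, the critical points of $\tilde F(r,\cdot)$ form finitely many smooth nondegenerate branches. Their critical values $v_l$ satisfy $v_l'=\xi_l(\partial_t)+\chi'$, where $\xi_l$ is the covector of the branch.

If exactly $m$ of the numbers $u_i(r)$ equal $\tau$, then $\dim E_\tau(r)$ jumps by $m$ at $\tau$. By (4) and Morse theory, there are then at least $m$ critical points of index $d+j$ with value $\tau$.

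The set where $u_i=v_l$ while both derivatives exist and differ is discrete, hence countable. Consequently, for almost every $r\in\Delta'$, there are $\rho$ distinct critical points of $\Phi_1(\alpha(r),\cdot)$, of index $d+j$ and value less than $A$, whose covectors satisfy
$$\xi_i(\partial_t)=u_i'(r)-\chi'(r).$$

By (9) and Fatou's lemma, $\liminf_{\nu\to\infty}\sum_i|u_i'(r)|$ is finite for almost every $r$. Fix such an $r$, outside the countably many null sets excluded so far. Along a subsequence of $\nu$, both $\xi_i(\partial_t)$ and $a(\xi_i)$ are bounded. By Lemma 2, we may assume that each $\xi_i$ converges.

By Lemma 4, the limits are points of $L$ over $\alpha(r)$. They are regular points of $\pi|_L$. Near each of them, $L^\nu$ therefore meets the fiber over $\alpha(r)$ only once, so the $\rho$ limits are distinct. By Lemma 4(ii), the corresponding geodesics have Maslov index $j$. $\square$

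*Proof of Theorem 1.* Apply Proposition 1 with $P$ a point and $j=0$, and cover $D(p)\setminus J(p)$ by countably many of the resulting neighborhoods. Almost every point of this set is then the endpoint of a nondegenerate geodesic from $p$. The same holds in $J(p)\subset\mathrm{Con}(p)$, by Sard's theorem. All such endpoints are interior to $\mathrm{Con}(p)$. $\square$

*Proof of Theorem 2.* It suffices to consider the countably many prime fields. Let $q_0\notin J(p)$. Any finite-dimensional subspace of $H_j(\Omega_{p,q_0})$ is carried by a map from a finite complex. Thicken this complex to a compact smooth domain in a Euclidean space, and let $P$ be its double. The manifold $P$ is closed and oriented, and it retracts onto the complex. So the subspace is carried by a smooth family of paths parametrized by $P$.

By Condition (N), these paths are the cores of a family of sweeps. Proposition 1 and a countable union of null sets now give (2) for almost every $q\notin J(p)$.

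To include causally related points, consider $M'=M\times\mathbb R$ with the metric $g+dy^2$. It is complete and globally hyperbolic. It also satisfies Condition (N). Indeed, let $(c(z,\lambda),y(z,\lambda))$ be a family of paths. Take sweeps in $M$ with cores $c$, and keep $y$ constant along each timelike curve. Prolong both ends by timelike geodesics of $M$, independent of $\lambda$, of length greater than $\max|y(z,\lambda)-y(z,0)|$. Along these geodesics, move $y$ linearly to $y(z,0)$. This gives the required sweeps in $M'$.

The geodesics from $(p,0)$ to $(q,y)$ correspond bijectively to the geodesics from $p$ to $q$. The correspondence preserves nondegeneracy and the Maslov index. If $|y|$ exceeds the Lorentzian distances from $p$ to $q$ and from $q$ to $p$, which are finite, then $(q,y)\notin J((p,0))$. So the case already proved, applied to $M'$, and Fubini's theorem give (2) for almost every $q\in M$.

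Finally, assume that $M$ is not contractible. If $\pi_1(M)$ is infinite, then $H_0(\Omega_{p,q})$ is infinite-dimensional. If $\pi_1(M)$ is finite, the universal cover is not contractible, because a nontrivial finite group cannot act freely on a contractible manifold. By Serre's theorem [Ser], its loop space then has nonzero homology in infinitely many degrees over some field. In both cases (2) yields infinitely many geodesics. $\square$

*Proof of Theorem 3.* We may assume $q\notin J(p)$. Take a splitting (1). Since $D(p)$ is a neighborhood of $p$, there is a smooth path $c:[0,1]\to S\setminus\{p\}$ from some $y_1\in D(p)$ to $q$. Choose a compact neighborhood $U$ of $p$ disjoint from the closed set $J(c([0,1]))$.

We claim that there is a constant $C$ such that
$$|\xi|\le C(1+a(\xi))\tag{10}$$
for all spacelike $\xi$ over $c$ with $\pi\phi_{-1}(\xi)\in U$. Suppose not. Since $0<H\le a+1$, there is then a sequence of such covectors for which $\xi_n/|\xi_n|$ converges to a lightlike covector. The geodesics with initial velocities $-\xi_n^\sharp/|\xi_n|$ reach $U$ at parameters $T_n$. By Condition (P), they remain until then in a fixed compact set $K^*$. The limiting lightlike geodesic is outside $K^*$ at some parameter $T$, so $T_n<T$ for large $n$. Therefore this lightlike geodesic also reaches $U$. This contradicts the choice of $U$, and proves (10).

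Let $B$ be the constant of Lemma 6 for a sweep whose core joins $p$ to $y_1$. Put
$$C'=1+C\max|c'|,\qquad b(\mu)=Be^{4C'\mu},\qquad A=b(1)+1.$$
For large $\nu$, Lemma 4(i) and (10) show that $\xi(c')\le C'(1+b)<b'$ at each critical point of $\Phi_1(c(\mu),\cdot)$ with value $b(\mu)$. So Lemma 5, with $N$ a point, extends along $c$ the class which Lemma 6 provides at $y_1$.

Raise all levels to $b(1)$, and glue this extension to the class over the trace of the sweep by Mayer–Vietoris. Lemma 7(ii), with $P$ a point, shows that $\mathcal H^0(q,b(1))\ne0$. Hence $\Phi_1(q,\cdot)$ has a critical point with value below $b(1)$. By (10), its covector stays bounded as $\nu\to\infty$. By Lemma 4, a subsequence converges to a point of $L$ over $q$, which gives the required geodesic. $\square$

## 6. Examples and applications

### 6.1 Necessity of the hypotheses

*Horizons.* In de Sitter spacetime, $\mathrm{Con}(p)=\{q:\langle p,q\rangle>-1\}\cup\{-p\}$ [CM]. Suppose that $|\langle p,q\rangle|<1$. After an isometry, $p$ and $q$ lie in the slice $t=0$ of the conformal model $(-\pi/2,\pi/2)\times S^{n-1}$, at a distance $\ell<\pi$. Let $o$ be the midpoint of the arc joining them. This arc is the core of a sweep with endpoints $(\pm T,o)$, where $\ell/2<T<\pi/2$. So $q\in D(p)$. Thus, in this spacetime, Theorem 1 and the inclusion $J(p)\subset\mathrm{Con}(p)$ account for all of $\mathrm{Con}(p)$ up to a null set.

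*Global hyperbolicity.* The universal cover of anti-de Sitter spacetime is complete, and it satisfies Condition (N) by Lemma 1. Nevertheless, its exponential maps miss open sets [BEE].

*Completeness.* Let $\Sigma$ be a paraboloid of revolution with vertex $v$ and metric $dr^2+\varphi(r)^2d\vartheta^2$. Let $o\in\Sigma$ be at a large distance $R$ from $v$. Since $v$ is a pole, it is not in the cut locus of $o$.

Along the meridian, the normal Jacobi field equal to $1$ at $v$ and to $0$ at $o$ is $\varphi(r)\int_r^R\varphi^{-2}$. Its derivative at $r=0$ is positive for large $R$, because $\int^\infty\varphi^{-2}=\infty$. So the boundary of the ball $B(o,R)$ is strictly concave at $v$. Hence there are points $x,y$ of this ball, close to $v$, whose short connecting geodesic leaves the closed ball. This is their only connecting geodesic, because the distance to $v$ is convex.

The diamond $M=\{|t|+\operatorname{dist}(o,\cdot)<R\}$ in the Lorentzian product $\mathbb R\times\Sigma$ is globally hyperbolic. A path from $x$ to $y$ inside the ball and close to $v$ is the core of a sweep in $M$, obtained by following the minimizing geodesics to $o$. Thus $(0,y)\in D((0,x))$. But no point close to $(0,y)$ is joined to $(0,x)$ by a geodesic of $M$.

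### 6.2 The exceptional set

**Proposition 2.** *In every dimension $n\ge3$ there is a complete, globally hyperbolic spacetime which satisfies Condition (N) and is not geodesically connected.*

*Proof.* By taking products with $\mathbb R$, as in the proof of Theorem 2, it suffices to treat $n=3$. Let $V$ be smooth, positive, bounded and nonincreasing, with $V(t)=e^{-2t}$ for $t\ge0$. Put $\epsilon=1/400$, and consider on $\mathbb R^3$ the metric
$$g=-dt^2+dx^2+\frac{dz^2}{V(t)+\epsilon x^6}.$$

Causal curves satisfy $|dx/dt|\le1$ and $|dz/dt|^2\le V+\epsilon x^6$, so the $t$-slices are Cauchy hypersurfaces. Condition (N) is checked as in Lemma 1. First move $x$ to $1$ with $z$ fixed. Then move $z$ along $x=1$, where the coefficient of $dz^2$ is at most $400$.

The geodesic equations are
$$t''=\tfrac12c^2V'(t),\qquad x''=-3\epsilon c^2x^5,\qquad z'=c\,(V(t)+\epsilon x^6),$$
where $c$ is a constant. Both $t'^2-c^2V(t)$ and $x'^2+\epsilon c^2x^6$ are conserved. So $t'$ and $x'$ are bounded, and $g$ is complete.

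Suppose that a geodesic on $[0,1]$ joins $(0,0,0)$ to $(0,0,2)$. Then $c>0$. The function $t$ is concave, so $t\ge0$ and $t''=-c^2e^{-2t}$. Solving with $t(0)=t(1)=0$ gives
$$e^{t(s)}=\frac{\cos\omega(s-\frac12)}{\cos(\omega/2)},\qquad c=\frac{\omega}{\cos(\omega/2)},\qquad0<\omega<\pi.$$
It follows that $c\int_0^1V(t)\,ds=2\sin(\omega/2)$. With $I=\int_0^1x^6\,ds$, the equality $z(1)=2$ implies
$$0<c\,\epsilon I=2-2\sin(\omega/2)\le2\cos^2(\omega/2)=\frac{2\omega^2}{c^2}<\frac{20}{c^2}.\tag{11}$$

On the other hand, $x(0)=x(1)=0$. Integration by parts gives $\int_0^1x'^2=3\epsilon c^2I$, and $\max x^2\le\frac14\int_0^1x'^2$. Therefore $I\le(\epsilon c^2I)^3$. Since $I>0$, we obtain
$$c\,\epsilon I\ge\frac{1}{\sqrt\epsilon\,c^2}=\frac{20}{c^2},$$
which contradicts (11). $\square$

### 6.3 Inhomogeneous cosmologies

The condition $\int dt/f=\infty$ of [FS] remains effective when the warped product structure is lost and only a comparison of light cones is left.

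**Corollary 1.** *Let $(S,h)$ be a complete Riemannian manifold. Let $f,\bar f>0$ be smooth functions on an open interval $I$, with $\int dt/f$ divergent at both ends. Let $g$ be a geodesically complete Lorentzian metric on $I\times S$ whose causal cones contain those of $-dt^2+f^2h$ and are contained in those of $-dt^2+\bar f^2h$. Then the conclusions of Theorem 2 hold.*

*Proof.* The first inclusion gives Condition (N), by Lemma 1 applied with $2f$. The second gives global hyperbolicity. $\square$

For example, this applies to every complete metric which is uniformly $C^0$-close to the Minkowski metric, or conformal to such a metric. No derivative of the metric has to be controlled.

The last application assumes no completeness, and it allows an arbitrary initial singularity.

**Corollary 2.** *Let $g=-dt^2+g_t$ on $(t_-,\infty)\times S$, where $(S,h)$ is a closed connected Riemannian manifold of positive dimension. Assume that $\partial_tg_t\ge0$, and that $g_t\le f(t)^2h$ for large $t$, where $f>0$ is continuous and $\int^\infty dt/f=\infty$. Then, for every $p$ and almost every $q$, the inequalities (2) hold and infinitely many geodesics join $p$ to $q$.*

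*Proof.* Fix $t_0\in(t_-,t(p))$. Choose a smooth nondecreasing $\vartheta:\mathbb R\to(t_-,\infty)$ which is the identity on $[t_0,\infty)$ and is constant near $-\infty$. Put $\tilde g_t=g_{\vartheta(t)}$. The metric $\tilde g=-dt^2+\tilde g_t$ on $\mathbb R\times S$ is globally hyperbolic, and it satisfies Condition (N) by Lemma 1.

Along a geodesic $\gamma=(t,x)$ of $\tilde g$ we have
$$t''=-\tfrac12\,\partial_t\tilde g_t(x',x')\le0.$$
So, on a bounded parameter interval, $t$ is bounded above and has at most two intervals of monotonicity. The function $y=1+t'^2+|\tilde g(\gamma',\gamma')|$ satisfies $|y'|\le C(t)\,|t'|\,y$, where $C$ is continuous and vanishes near $-\infty$. Hence $y$ is bounded on such an interval, and $\tilde g$ is complete.

Apply Theorem 2 to $\tilde g$, noting that $S$ is not contractible. By concavity of $t$, the geodesics joining points of $\{t>t_0\}$ remain in this region, where $\tilde g=g$. Finally, let $t_0$ decrease to $t_-$ along a sequence. $\square$
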